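\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbb{R}}}
\def\C{{\mathcal{C}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{\alph{enumi})}

\title[Existence and instability of spots]{Existence and instability of radial spots for a system in pattern formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the core problem for spots in the Gray--Scott and Schnakenberg
models has a positive radial solution for every source strength, in dimensions
2 and 3. We show that every spot of large strength is linearly unstable under
nonradial perturbations, and we locate a zero eigenvalue threshold for each
large angular mode. For the full Gray--Scott system we obtain radial spots of
every mass, for every ratio of the diffusivities. The proofs use localized
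Pohozaev identities and degree theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\{2,3\}$ and $S>0$. We study radial solutions of
\begin{equation}\label{core}
\left\{
\begin{aligned}
&\Delta u-u+vu^2=0 &&\text{in }\R^N\\
&\Delta v=vu^2 &&\text{in }\R^N\\
&u>0,\quad v>0 &&\text{in }\R^N\\
&\lim_{r\to\infty}u(r)=0,\quad \lim_{r\to\infty}r^{N-1}v'(r)=S .
\end{aligned}
\right.
\end{equation}
This system is known as the \emph{core problem} of the Gray--Scott and
Schnakenberg models, and $S$ is called the source strength. Its origin is
recalled at the end of this section. All solutions in this paper are classical
and radial.

The second equation shows that $v$ is increasing. It grows like $S\log r$ if
$N=2$, and it has a finite limit $v(\infty)$ if $N=3$. At a maximum point of $u$
we have $uv\ge1$, and we will see that $uv\to0$ at infinity. So each solution
has a \emph{radius} $R>0$, determined by
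\begin{equation}\label{defR}
u(R)v(R)=\tfrac12\quad\text{and}\quad u(r)v(r)<\tfrac12\quad\forall r>R .
\end{equation}

For small $S$ the function $v$ is almost constant on the spot, and \eqref{core}
is a perturbation of the scalar equation $\Delta Q-Q+Q^2=0$. The asymptotic
theory of self-replicating spots \cite{MO,KWW,CW,TXKW} requires solutions with
$S$ of order one. To our knowledge their existence has so far been supported
only by numerical computations. Our first result settles this question.

\begin{thm}\label{thm1}
Problem \eqref{core} has a solution for every $S>0$. More precisely, there is a
set $\C$ of solutions, connected for locally uniform convergence, on which $S$
takes every value in $(0,\infty)$. For small $S$ the solution is unique. If
$N=3$, then for every large $\mu$ the set $\C$ contains at least 2 solutions with
$v(\infty)=\mu$.
\end{thm}

The same theory explains the splitting of a spot by an instability of its
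shape. For an integer $\ell\ge2$ let
\[
\nu=\ell(\ell+N-2),\qquad
\Delta_\ell=\partial_r^2+\frac{N-1}{r}\partial_r-\frac{\nu}{r^2}.
\]
Perturbations proportional to a spherical harmonic of degree $\ell$ lead to the
eigenvalue problem
\begin{equation}\label{evp}
\left\{
\begin{aligned}
&\Delta_\ell\phi-\phi+2uv\phi+u^2\psi=\lambda\phi\\
&\Delta_\ell\psi-u^2\psi-2uv\phi=0,
\end{aligned}
\right.
\end{equation}
with $\phi,\psi$ regular at the origin and decaying at infinity
\cite{KWW,TXKW}. We call the mode $\ell$ \emph{stable} if the spectrum of
\eqref{evp} lies in $\{\Re\lambda<0\}$. The problem is not self-adjoint, and its
operator formulation is given in Section~\ref{sec inst}.

\begin{thm}\label{thm2}
There are positive constants $S_1,S_2,\ell_0,C$ with the following properties.
\begin{enumerate}
\item If $S<S_1$, all modes $\ell\ge2$ are stable.
\item For every solution of \eqref{core}, all modes
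$\ell\ge\frac{\sqrt5}{2}R+C$ are stable.
\item For every solution with $S>S_2$, problem \eqref{evp} has a real eigenvalue
$\lambda>0$ for some $\ell\ge2$ with $|\ell-\frac{\sqrt5}{2}R|\le C$.
\item For every $\ell\ge\ell_0$ there is a solution in $\C$, with
$|\ell-\frac{\sqrt5}{2}R|\le C$, for which $0$ is an algebraically simple
eigenvalue of \eqref{evp} and the rest of the spectrum lies in
$\{\Re\lambda<0\}$.
\end{enumerate}
\end{thm}

Part c) makes no assumption on the profile, which may consist of any number of
rings. Thus the strength of a spot with stable shape is bounded. Numerically,
the first mode to lose stability is $\ell=2$, at $S\approx4.3$ for $N=2$
\cite{KWW} and at $S\approx20.16$ for $N=3$ \cite{TXKW}. We do not prove that the
mode $\ell=2$ comes first, nor that $\C$ is a curve, and we make no claim about
the nonlinear dynamics of splitting.

The method also applies to the stationary Gray--Scott system
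\begin{equation}\label{GS}
\left\{
\begin{aligned}
&\Delta u-u+vu^2=0 &&\text{in }\R^N\\
&\Delta v+\sigma^2(\mu-v)=vu^2 &&\text{in }\R^N\\
&u>0,\quad v>0 &&\text{in }\R^N\\
&\lim_{r\to\infty}u(r)=0,\quad\lim_{r\to\infty}v(r)=\mu,
\end{aligned}
\right.
\end{equation}
with no smallness condition on $\sigma$.

\begin{thm}\label{thm3}
For every $\sigma>0$ and $S>0$ there are $\mu>0$ and a solution of \eqref{GS}
with $\int_0^\infty u\,r^{N-1}dr=S$. If $S$ is fixed and $\sigma\to0$, a
subsequence of these solutions converges in $C^2_{loc}$ to a solution of
\eqref{core}.
\end{thm}

Section~\ref{sec apriori} contains estimates that hold for all solutions of
\eqref{core}, uniformly in $S$. The main one is $v'/v\le C/(1+r)$. In
Section~\ref{sec exist} we combine them with degree theory to prove
Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec inst} and
Theorem~\ref{thm3} in Section~\ref{sec GS}.

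The plan of the existence proof is due to Coville and D\'avila \cite{CD}, who
study flame balls, that is, solutions of $\Delta u-\varepsilon u=-vf(u)$,
$\Delta v=vf(u)$ in $\R^3$ with $f$ of ignition type. They exclude a range of
radii by a Pohozaev identity localized near the edge of the reaction zone. Then
they compute a degree by deforming the system to a scalar equation with a unique
nondegenerate solution. Their estimates rely on the ignition threshold and on
the bound $v\le1$, and neither is available for \eqref{core}. Here the localized
identity is used twice: it bounds $v'/v$ from above everywhere, and from below
near the outermost ring.

We now recall where the equations come from. The Gray--Scott model
\[
a_t=D_a\Delta a-(F+k)a+ba^2,\qquad b_t=D_b\Delta b+F(1-b)-ba^2
\]
describes an activator $a$ that consumes a substrate $b$. Pearson \cite{Pe}
found that it produces self-replicating spots, and such spots were observed in
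experiments in \cite{LMPS}. Measure length in units of $\sqrt{D_a/(F+k)}$ and
time in units of $1/(F+k)$, and put
\[
a=\kappa u,\qquad b=\frac{F+k}{\kappa}\,v,\qquad \kappa^2=\frac{D_b(F+k)}{D_a}.
\]
The steady states then solve \eqref{GS} with $\sigma^2=F/\kappa^2$ and
$\mu=\kappa/(F+k)$, and $v_t$ appears with the factor $D_a/D_b$. Letting
$D_a/D_b\to0$ gives formally \eqref{core} and \eqref{evp}. The Schnakenberg
model leads to the same two problems \cite{KWW,TXKW}.

Earlier rigorous results concern special regimes. Wei \cite{We} and Wei and
Winter \cite{WW} construct spots, and analyze their stability, when the
substrate is almost constant across each spot. This corresponds to $S\to0$.
Kolokolnikov and Wei \cite{KW} construct rings in a ball in a singular limit and
show that planar rings are unstable under angular perturbations; see also Morgan
and Kaper \cite{MK}. The breakup mechanism in Theorem~\ref{thm2} is the one
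found in those papers. What is new is that it applies to every solution of large
strength. In dimension one, the core problem is analyzed in \cite{DKP}, and
explicit solutions of \eqref{GS} with $\sigma=1$ are given in \cite{HPT}.
Computer-assisted proofs give planar solutions at particular parameter values
\cite{CB}. The analogous existence question for the core problem of the
Gierer--Meinhardt model was posed in \cite{GWW}.

\section{A priori estimates}\label{sec apriori}

Let $m=N-1$. Unless stated otherwise, $C$ and $c$ denote positive constants that
depend only on $N$. For positive functions $u,v$ such that
\begin{equation}\label{first}
u''+\frac mr u'-u+vu^2=0\quad\text{in }(0,\infty),\qquad u'(0)=0,
\end{equation}
we write
\[
w=uv,\quad y=\frac{u'}{u},\quad g=\frac{v'}{v},\quad
E=y^2-1+\frac23w,\quad H=\frac12u^2E .
\]
Then
\begin{equation}\label{ric}
y'=1-w-y^2-\frac mr y,\qquad w'=(y+g)w,
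\end{equation}
and multiplication of \eqref{first} by $u'$ gives
\begin{equation}\label{poh}
H'=\frac13\,gwu^2-\frac mr(u')^2 .
\end{equation}
For a solution of \eqref{core} we also have $\Delta(u+v)=u>0$, and therefore
\begin{equation}\label{eqg}
g'=u^2-g^2-\frac mr g,\qquad g>0,\qquad (u+v)'>0\qquad\text{in }(0,\infty).
\end{equation}

The first lemma uses only the equation for $u$.

\begin{lem}\label{lem basic}
Let $u,v>0$ satisfy \eqref{first}.
\begin{enumerate}
\item We have $-1-1/r\le y<1$. In particular $|y|\le2$ on $[1,\infty)$ and
$ru(r)\le e\,u(1)$ on $(0,1]$.
\item For every $r>0$, $\min_{[r,r+1]}w\le1+\pi^2$.
\item If $rw\le K$ on $(0,1]$, then $|y|\le C(K)$ on $[0,\infty)$.
\item If $u\to0$ and $w\to0$ at infinity, then \eqref{defR} defines $R>0$, and
$y<-1/2$ on $[R,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
a) We have $y(0)=0$, and $y'<0$ whenever $y=1$. So $y<1$. The function
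$p=y+1+1/r$ satisfies
\[
p'=-p^2+\Big(2+\frac{2-m}{r}\Big)p-w-(2-m)\Big(\frac1r+\frac1{r^2}\Big).
\]
If $p$ were negative at some point, then $p'\le-p^2$ from there on, and $p$
would blow up. Hence $p\ge0$, which means that $re^ru$ is nondecreasing.

b) The positive function $U=r^{m/2}u$ solves
$U''+\big(w-1+\frac{m(2-m)}{4r^2}\big)U=0$. Apply the Sturm comparison theorem.

c) Let $M(r)=\max_{[0,r]}u$. For $r\le1$,
\[
-r^mu'(r)=\int_0^rs^mu(w-1)\,ds\le Kr^mM(r).
\]
Hence $M(r)-u(r)\le KrM(r)$. For $r\le\min(1,\frac1{2K})$ this gives
$M(r)\le2u(r)$ and $y\ge-2K$. For larger $r$ use a).

d) Since $w\ge1$ at a maximum point of $u$, the number $R$ exists. On
$[R,\infty)$ we have $(r^mu')'>0$ and $u\to0$, so $y<0$ there. If $y\ge-1/2$ at a
point of this interval, \eqref{ric} gives $y'\ge1/4$ until $y$ reaches $0$. This
is a contradiction.
\end{proof}

\begin{lem}\label{lem bound}
Every solution of \eqref{core} satisfies $w+u+|y|+g\le C$.
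\end{lem}

\begin{proof}[\bf Proof]
Let $r\ge1$. Since $v$ is increasing and $|y|\le2$, we have $w(r)\le e^2w(s)$
for $s\in[r,r+1]$. So $w\le C$ on $[1,\infty)$ by Lemma~\ref{lem basic}~b). For
$r\le1$ we get $rw(r)\le e\,w(1)\le C$. Then $|y|\le C$ by
Lemma~\ref{lem basic}~c), and $w\le Cw(1)$ on $[0,1]$.

If $u(r)\le v(r)$, then $u(r)^2\le w(r)$. Otherwise there is $s>r$ with
$u(s)=v(s)$, and $u(r)\le(u+v)(s)=2\sqrt{w(s)}$. Thus $u\le C$. Finally,
$g(0)=0$ and \eqref{eqg} give $g\le\sup u$.
\end{proof}

\begin{lem}\label{lem flux}
Every solution of \eqref{core} satisfies
\[
g(r)+u(r)^2\le\frac{C}{1+r}\qquad\forall r\ge0 .
\]
\end{lem}

\begin{proof}[\bf Proof]
{\bf Step 1.} We claim that $u+g\to0$ as $r\to\infty$, uniformly over all
solutions.

If not, there are solutions and points $r_n\to\infty$ with
$u_n(r_n)+g_n(r_n)\ge\delta>0$. By Lemma~\ref{lem bound}, a subsequence of the
translates by $r_n$ converges locally in $C^1$ to a bounded solution on $\R$ of
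\[
u'=yu,\quad w'=(y+g)w,\quad y'=1-w-y^2,\quad g'=u^2-g^2,
\]
with $u,w,g\ge0$ and $u(0)+g(0)\ge\delta$. If $u\equiv0$, then $g'=-g^2$ on
$\R$ forces $g\equiv0$. So $u>0$. Also $w>0$, since $u''=u$ has no bounded
positive solution.

The function $v=w/u$ satisfies $v'=gv\ge0$ and $v''=vu^2>0$. Hence $g>0$, and at
$+\infty$ we have $v\to\infty$ and $u=w/v\to0$. Moreover $(u+v)'\ge0$ and
$(u+v)''=u$. So $u$ is integrable at $-\infty$, and $u\to0$ there too. It
follows that $H=\frac12u^2E$ tends to $0$ at both ends. This is impossible,
because $H'=\frac13gwu^2>0$.

\medskip\noindent{\bf Step 2.} Let $\rho$ be so large that $g\le1/2$ on
$[\rho/2,\infty)$ for all solutions. Take a smooth function $0\le\xi\le1$
supported in $[\rho/2,3\rho]$, with $\xi=1$ on $[\rho,2\rho]$ and
$|\xi'|\le C/\rho$. Put
\[
B=\frac1\rho\int\xi^2u^2\,dr,\qquad I=\int\xi^3g^3\,dr .
\]
We claim that
\begin{equation}\label{gu2}
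\int\xi^3gu^2\,dr\le CB .
\end{equation}
Multiply \eqref{poh} by $\xi^3$ and integrate. Since $|H|+(u')^2\le Cu^2$,
\[
\int\xi^3gwu^2=3\int\xi^3\frac mr(u')^2-3\int(\xi^3)'H\le CB .
\]
To remove the factor $w$, multiply \eqref{first} by $\xi^3gu$, integrate by
parts, and replace $g'$ using \eqref{eqg}. The result is
\begin{align*}
\int\xi^3g\big((u')^2+u^2\big)
&=\int\xi^3gwu^2+\int\xi^3g^2uu'\\
&\qquad+2\int\xi^3\frac mr guu'-\int(\xi^3)'\Big(guu'-\frac{u^4}4\Big).
\end{align*}
As $g\le1/2$, the second term on the right is at most a quarter of the left hand
side. The other three are at most $CB$. This proves \eqref{gu2}.

\medskip\noindent{\bf Step 3.} By \eqref{eqg} we have
$u^2=g'+g^2+\frac mr g$ and $g^3\le gu^2-\frac12(g^2)'$. Integrating by parts we
obtain
\[
B\le\frac C{\rho^2}\int\xi g+\frac1\rho\int\xi^2g^2,
\qquad
I\le\int\xi^3gu^2+\frac C\rho\int\xi^2g^2 .
\]
By \eqref{gu2} and H\"older's inequality,
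\[
I+B\le C\big(\rho^{-4/3}I^{1/3}+\rho^{-2/3}I^{2/3}\big),
\]
and therefore $I+B\le C\rho^{-2}$. In particular $g(s)\le C/\rho$ for some
$s\in[\rho,2\rho]$. Since $(g^2)'\le2gu^2$,
\[
g(2\rho)^2\le g(s)^2+2\int\xi^3gu^2\le C\rho^{-2}.
\]
Finally $|y|\le C$ gives $u(2\rho)^2\le C\int_\rho^{2\rho}u^2\le C\rho B\le
C/\rho$. For bounded $r$ the statement follows from Lemma~\ref{lem bound}.
\end{proof}

The next lemma says that a ring of large radius needs a substrate gradient of
order $1/R$ to balance its curvature. It uses only \eqref{first}, so it will
also apply to \eqref{GS}.

\begin{lem}\label{lem ring}
For each $K>0$ there are $R_0,C,c>0$ with the following property. Let $u,v$ be
as in Lemma~\ref{lem basic}~d), and assume
\[
R\ge R_0,\qquad w\le K\ \text{ on }[R/2,\infty),\qquad
\gamma:=\max_{[R/2,2R]}|g|\le K/R .
\]
Then $\gamma\ge c/R$. Moreover, there is $r_0\in[R/2,R-1]$ such that
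\begin{gather}
u(r)\le Cu(R)e^{-|r-R|/2}\qquad\forall r\ge r_0,\label{ring1}\\
u(r_0)^2\le\frac CR\,u(R)^2,\qquad H(r)\ge-\frac CR\,u(R)^2\quad\forall r\ge r_0.
\label{ring2}
\end{gather}
\end{lem}

\begin{proof}[\bf Proof]
Consider any sequence of such pairs with $R\to\infty$. By \eqref{ric}, a
subsequence of $(w,y)(R+x)$ converges locally uniformly to a solution of
$w'=yw$, $y'=1-w-y^2$ with $w(0)=1/2$ and $y\le-1/2$ on $[0,\infty)$. The limit
solves $w''=w-w^2$ and decays at $+\infty$. Hence it is
\[
w=\tfrac32\operatorname{sech}^2\frac{x+x_0}2,\qquad y=-\tanh\frac{x+x_0}2,
\]
where $x_0>0$ is fixed by $w(0)=1/2$. So there is an absolute constant $L\ge1$
such that $w(R-L)\le1/8$ and $y(R-L)>1/2$, provided $R_0$ is large.

Let $r_0$ be the smallest number in $[R/2,R-L]$ such that $y\ge1/2$ on
$[r_0,R-L]$. On this interval $w'=(y+g)w>0$, so $w\le1/8$. Estimate
\eqref{ring1} follows from the choice of $r_0$ and Lemma~\ref{lem basic}~a),~d).

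If $r_0>R/2$, then $y(r_0)=1/2$, and so $H(r_0)\le-u(r_0)^2/3$. If $r_0=R/2$,
then $u(r_0)^2\le Cu(R)^2e^{-R/2}$. In both cases
\begin{equation}\label{Hr0}
H(r_0)+\tfrac13u(r_0)^2\le Cu(R)^2e^{-R/2}.
\end{equation}
Also $|H|\le Cu(R)^2e^{-R}$ on $[2R,\infty)$. Integrating \eqref{poh} over
$(r,2R)$ and using \eqref{ring1}, we find
\begin{equation}\label{Hlow}
H(r)\ge\int_r^{2R}\frac ms(u')^2\,ds-Cu(R)^2\big(\gamma+e^{-R}\big)
\qquad\forall r\in[r_0,2R].
\end{equation}
Together with \eqref{Hr0} this gives \eqref{ring2}. For $r=r_0$ the integral in
\eqref{Hlow} is at least $cu(R)^2/R$, because $-2\le y\le-1/2$ on $[R,R+1]$.
Comparing with \eqref{Hr0} we get $c/R\le C(\gamma+e^{-R/2})$, and so
$\gamma\ge c/R$ for large $R$.
\end{proof}

\begin{lem}\label{lem SR}
Every solution of \eqref{core} satisfies $w\to0$ at infinity, and
\begin{gather}
u(r)\le u(R)e^{-(r-R)/2},\qquad w(r)\le Ce^{-(r-R)/4}\qquad\forall r\ge R,
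\label{decay}\\
S=\int_0^\infty u\,r^m\,dr\le C(1+R)^N. \label{Sup}
\end{gather}
There is $R_0$ such that, if $R\ge R_0$, then \eqref{ring1} and \eqref{ring2}
hold and
\begin{equation}\label{Slow}
w'(R)<0,\qquad v(R)\ge c\sqrt R,\qquad S\ge cR^{N-3/2}.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof]
Since $r^mv'\le S$, the function $v$ grows at most logarithmically. So $w\to0$
by Lemma~\ref{lem flux}. Now \eqref{decay} follows from
Lemma~\ref{lem basic}~d) and $g\le C/(1+r)$. Integrating both equations gives
$S=\int vu^2r^m=\int ur^m$, and \eqref{Sup} follows from $u\le C$ and
\eqref{decay}.

For large $R$ the hypotheses of Lemma~\ref{lem ring} hold with a universal $K$.
We have $y(R)+g(R)<0$ and $v(R)=1/(2u(R))\ge c\sqrt R$. Since $g\le C/r$, we
also have $v\ge cv(R)$ on $[R/2,2R]$. Hence
\[
\frac cR\le\gamma\le\frac{CS}{R^mv(R)}\le\frac{CS}{R^{m+1/2}} .\qedhere
\]
\end{proof}

\section{Existence of solutions}\label{sec exist}

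Here we prove Theorem~\ref{thm1}. Let $X$ be the Banach space of continuous
radial functions $W$ with
\[
\|W\|=\sup_{r\ge0}e^{r/4}|W(r)|<\infty .
\]
For $(t,W)\in\R\times X$ let $q$ be the radial solution of
\begin{equation}\label{eqq}
\Delta q=tW^2q,\qquad q(0)=1,
\end{equation}
and define
\[
T(t,W)=(1-\Delta)^{-1}(qW^2).
\]
We denote by $\Sigma$ the set of $(t,W)\in[0,\infty)\times X$ with
$W=T(t,W)\ne0$.

\begin{lem}\label{lem T}
The map $T:\R\times X\to X$ is $C^1$ and compact, and $\|T(t,W)\|/\|W\|^2$ is
bounded on bounded sets. The formulas
\begin{equation}\label{scale}
u=\sqrt t\,W,\qquad v=q/\sqrt t,\qquad S=\sqrt t\int_0^\infty Wr^m\,dr
\end{equation}
give a bijection between $\Sigma\cap\{t>0\}$ and the solutions of \eqref{core}
with $S>0$.
\end{lem}

\begin{proof}[\bf Proof]
Problem \eqref{eqq} is the Volterra equation $q=1+t\mathcal V(W^2q)$, where
\[
\mathcal Vf(r)=\int_0^rs^{-m}\int_0^s\tau^mf\,d\tau\,ds,\qquad
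|\mathcal Vf(r)|\le r\int_0^r|f| .
\]
In the norm $\sup|q|/(1+r)$, the $k$-th term of its Neumann series is at most
$\frac1{k!}\big(|t|\int_0^\infty(1+r)W^2dr\big)^k$. So $q$ depends analytically
on $(t,W)$ in this norm, and is bounded on bounded sets. On such sets
$|qW^2|\le C\|W\|^2e^{-r/3}$. The same bound then holds for $T(t,W)$ and its
gradient. This proves the first assertion.

If $t\ge0$, then $q\ge1$, so a nonzero fixed point is positive. For $t>0$ a
substitution shows that \eqref{scale} solves \eqref{core}. Conversely, given a
solution, put $t=v(0)^{-2}$ and $W=v(0)u$. Then $W\in X$ by \eqref{decay}, and
$(t,W)\in\Sigma$.
\end{proof}

For $t=0$ we have $q=1$, and the fixed point equation is $\Delta W-W+W^2=0$. It
has exactly one positive radial solution $Q$ that vanishes at infinity
\cite{Kw}. This solution decays exponentially, satisfies $Q'<0$, and the
operator $\Delta-1+2Q$ has no radial kernel in $L^2$; see \cite{Kw} and
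\cite[Lemma 2.1]{CGNT}.

\begin{lem}\label{lem cont}
The connected component $\Gamma$ of $\Sigma$ that contains $(0,Q)$ is unbounded.
\end{lem}

\begin{proof}[\bf Proof]
This is the continuation argument of Leray and Schauder, in the form of
\cite{Ra}. By Lemma~\ref{lem T} the set $\Sigma$ is closed, and its bounded
subsets are relatively compact and stay away from $W=0$. Suppose $\Gamma$ is
bounded. By the separation lemma for compact metric spaces, $\Gamma$ has a
bounded, relatively open neighborhood $O\subset[0,\infty)\times X$ whose closure
does not meet $\{W=0\}$ and whose boundary does not meet $\Sigma$. Then
$\deg(I-T(t,\cdot),O_t,0)$ does not depend on $t$. It is $0$ for large $t$,
since $O_t$ is empty. It is $\pm1$ for $t=0$, since $Q$ is the only fixed point
in $O_0$ and is nondegenerate. This is a contradiction.
\end{proof}

\begin{lem}\label{lem compact}
For each $S_0>0$ the set $\Sigma\cap\{S\le S_0\}$ is compact.
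\end{lem}

\begin{proof}[\bf Proof]
It suffices to bound the points with $t>0$. By \eqref{Slow}, $R$ is bounded in
terms of $S_0$. By Lemma~\ref{lem bound},
$\frac12=u(R)v(R)\le Cv(0)e^{CR}$, so $t=v(0)^{-2}$ is bounded. Finally
$W=v(0)u\le w\le C$, and \eqref{decay} then bounds $\|W\|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
The function $S$ is continuous on $\Gamma$ and vanishes only at $(0,Q)$. By
Lemmas~\ref{lem cont} and \ref{lem compact} it is unbounded. So it takes every
positive value.

By Lemma~\ref{lem compact},
\begin{equation}\label{smallS}
(t,W)\to(0,Q)\qquad\text{as }S\to0\text{ in }\Sigma .
\end{equation}
By the implicit function theorem, $\Sigma$ is near $(0,Q)$ a $C^1$ arc
$(t,W(t))$, $t\ge0$. Along this arc $S=\sqrt t\int W(t)r^m$ is strictly
increasing for small $t$. This proves uniqueness for small $S$. It also shows
that $(0,Q)$ is an endpoint, so that $\C=\Gamma\setminus\{(0,Q)\}$ is connected.

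Let $N=3$. Then $v(\infty)=t^{-1/2}\big(1+t\int_0^\infty qW^2r\,dr\big)$ is
continuous on $\C$. It tends to infinity as $S\to0$, by \eqref{smallS}, and as
$S\to\infty$, by \eqref{Sup} and \eqref{Slow}. Let $\mu$ be larger than the
maximum of $v(\infty)$ on the compact set $\C\cap\{S=1\}$. If $\C$ had no
solution with $S<1$ and $v(\infty)=\mu$, then $\{S<1,\ v(\infty)>\mu\}$ would be
a nonempty proper subset of $\C$ that is both open and closed. So such a
solution exists. The same argument gives one with $S>1$.
\end{proof}

\section{Instability when $S$ is large}\label{sec inst}

In this section $u,v$ is a solution of \eqref{core}, and we work in
$L^2=L^2((0,\infty),r^mdr)$. Let
\[
A=\Delta_\ell-1+2w ,
\]
defined through its quadratic form. It is self-adjoint, with essential spectrum
$(-\infty,-1]$.

If $rf\in L^2$, the Lax--Milgram lemma gives a unique solution $\psi=Gf$ of
$-\Delta_\ell\psi+u^2\psi=f$ with $\psi',\psi/r\in L^2$. Testing the equation
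with $\psi$ gives $\|\psi/r\|_{L^2}\le\nu^{-1}\|rf\|_{L^2}$. So \eqref{evp} is
the eigenvalue problem for
\[
M_\ell=A-P,\qquad P\phi=2u^2G(w\phi).
\]
By Lemmas~\ref{lem bound}, \ref{lem flux} and \eqref{decay},
\begin{equation}\label{normP}
\|P\|\le\frac2\nu\,\sup(ru^2)\,\sup(rw)\le\frac{C(1+R)}{\nu}.
\end{equation}
The operator $2w-P$ is compact relative to $\Delta_\ell$, and it depends
continuously on $(t,W)\in\Sigma$ in operator norm. Hence the spectrum of
$M_\ell$ in $\{\Re\lambda>-1\}$ consists of isolated eigenvalues of finite
multiplicity.

We will use two standard facts on bounded perturbations of self-adjoint
operators \cite[Chapter V, \S4]{Ka}. First, the spectrum of $M_\ell$ lies within
distance $\|P\|$ of that of $A$. Second, if a simple eigenvalue $a$ of $A$ is at
distance more than $2\|P\|$ from the rest of its spectrum, then $M_\ell$ has
exactly one eigenvalue within distance $\|P\|$ of $a$, counted with algebraic
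multiplicity. That eigenvalue is real, because $M_\ell$ is a real operator.

When $\nu$ is of order $R^2$, \eqref{normP} gives $\|P\|=O(1/R)$. We therefore
need a gap much larger than $1/R$ below the top eigenvalue of $A$, however many
rings the solution has. It will come from a gradient bound in the spirit of
Modica \cite{Mo}.

\begin{lem}\label{lem modica}
Every solution of \eqref{core} satisfies $E(r)\le C/r$ for all $r>0$.
\end{lem}

\begin{proof}[\bf Proof]
From \eqref{ric},
\[
y'=-E-\frac w3-\frac mr y,\qquad
(rE)'=E-2ryE-2my^2+\frac23\,rgw .
\]
At a point $r\ge0$ where $y=0$ and $y'\ge0$ we have $w\le1$, and so $E<0$.

Consider a maximal interval on which $y>0$. At its left endpoint $E<0$. By
Lemma~\ref{lem flux} there is a universal $k\ge1$ with $2rg\le k$. Where
$E\ge0$ in this interval,
\[
(rE+ky)'=(1-k)E-2ryE-2my^2+\frac w3(2rg-k)-\frac{km}{r}y\le0 .
\]
If $E(r)>0$ and $s<r$ is the preceding zero of $E$, we get
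$rE(r)\le ky(s)\le k$.

Now consider a maximal interval on which $y<0$, and let $k'=m\sup|y|\le C$.
Where $rE>k'$ in this interval,
\[
(rE)'\ge2|y|(rE-k')>0 .
\]
So if $rE>k'$ at one point, this persists up to the right endpoint. That is
impossible for a bounded interval, since $E<0$ at its right endpoint. For an
unbounded interval, $|y|>1/2$ on $[R,\infty)$ would make $rE$ grow
exponentially, while $E$ is bounded. Hence $rE\le k'$.

The remaining points have $y=0$ and $y'<0$. They are covered by continuity.
\end{proof}

In the next lemma $\nu$ may be any real number in the stated range. We put
\[
\alpha=\frac54-\frac{\nu}{R^2}.
\]

\begin{lem}\label{lem gap}
There is $C_0>0$ such that the following holds for every $K\ge1$. If $R$ is
large enough, depending on $K$, and $|\alpha|\le K/R$, then the top of the
spectrum of $A$ is a simple eigenvalue $a_1$ with
\[
|a_1-\alpha|\le C_0/R,
\]
and the rest of the spectrum lies in $(-\infty,-K/R]$.
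\end{lem}

\begin{proof}[\bf Proof]
We may assume $R^2\le\nu\le2R^2$. Constants that depend on $K$ are written
$C_K$. Let $\Phi=u^{3/2}$. A direct computation with \eqref{first} gives
\begin{equation}\label{APhi}
A\Phi=(\alpha+V)\Phi,\qquad V=\frac34E+\frac\nu{R^2}-\frac\nu{r^2}.
\end{equation}
(For the one-dimensional soliton $E=0$, and $\Phi$ is the classical
eigenfunction with eigenvalue $5/4$.) By Lemma~\ref{lem modica},
\begin{equation}\label{Vup}
V\le\frac{C-2(R-r)}{r}\quad\text{on }(0,R],\qquad
V\le\frac CR\big(1+(r-R)^+\big)\quad\text{on }(0,\infty).
\end{equation}

\medskip\noindent{\bf Step 1.} We show that $a_1\ge\alpha-C/R$, where $a_1$
denotes the supremum of the spectrum.

Take $r_0$ from Lemma~\ref{lem ring}. Let $\eta$ be $0$ on $[0,r_0]$, equal to
$1$ on $[r_0+1,\infty)$, and affine in between. For $\phi=\eta\Phi$,
\eqref{APhi} gives
\[
\langle A\phi,\phi\rangle-\alpha\|\phi\|_{L^2}^2
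=\int\big(V\eta^2-(\eta')^2\big)u^3r^m\,dr .
\]
On $[r_0,\infty)$ we have $r\ge R/2$, so by \eqref{ring2}
\[
Vu^3\ge\frac32uH-\frac CR|r-R|u^3
\ge-\frac CR\big(u(R)^2u+|r-R|u^3\big).
\]
On $[r_0,r_0+1]$ we have $u^3\le Cu(r_0)^3\le Cu(R)^3R^{-3/2}$. With
\eqref{ring1}, the integral is at least $-Cu(R)^3R^{m-1}$. Since
$\|\phi\|_{L^2}^2\ge cu(R)^3R^m$, the claim follows. In particular $a_1>-1/8$,
so $a_1$ is a simple eigenvalue with a positive eigenfunction.

\medskip\noindent{\bf Step 2.} We record two properties of a real eigenfunction
$\phi$ of $A$ with eigenvalue $a\ge-1/8$. It satisfies
\[
(r^m\phi')'=r^m\Big(a+1-2w+\frac\nu{r^2}\Big)\phi .
\]
The bracket is positive on $[R,\infty)$. Indeed, on $[R,2R]$ we have $w\le1/2$
and $\nu/r^2\ge1/4$, and on $[2R,\infty)$ we have $w\le1/4$ by \eqref{decay}.
Since $\phi\in L^2$, it follows that
\begin{equation}\label{tail}
\phi\phi'<0\quad\text{on }[R,\infty).
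\end{equation}
Next, let $J$ be a maximal interval of $(0,\infty)$ on which $\phi\ne0$. Green's
formula and \eqref{APhi} give
\begin{equation}\label{green}
\int_J(\alpha+V-a)|\phi|\Phi\,r^m\,dr=\sum_s s^m|\phi'(s)|\Phi(s),
\end{equation}
where $s$ runs over the endpoints of $J$ in $(0,\infty)$. There are no terms
from $0$ or $\infty$, because $\phi$ vanishes to high order at the origin and
decays exponentially at infinity.

\medskip\noindent{\bf Step 3.} We show that $a_1\le\alpha+C/R$.

Let $\phi>0$ be the first eigenfunction and $f=\phi\Phi r^m$. By \eqref{green}
with $J=(0,\infty)$, and by \eqref{Vup},
\[
(a_1-\alpha)\int_0^\infty f\le\frac CR\int_0^\infty\big(1+(r-R)^+\big)f .
\]
On $[R,\infty)$ we have $f'/f\le-\frac34+\frac mR\le-\frac12$, by \eqref{tail}
and Lemma~\ref{lem basic}~d). Hence
$\int_R^\infty(r-R)f\le2\int_R^\infty f$, and the claim follows.

\medskip\noindent{\bf Step 4.} Suppose that $A$ has another eigenvalue
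$a\in(-K/R,a_1)$, with eigenfunction $\phi$. Then $\phi$ changes sign, and by
\eqref{tail} all its zeros are smaller than $R$. Let $s$ be the largest one. We
have $\alpha-a<2K/R$. By the first inequality in \eqref{Vup} there is $L$,
depending only on $K$, such that
\[
\alpha+V-a<0\quad\text{on }(0,R-L].
\]
If $s\le R-L$, apply \eqref{green} to the nodal interval that ends at $s$. The
left side is negative and the right side is positive. So $R-L<s<R$.

The coefficients of the equation for $\phi$ are bounded on $[s,R]$. By
Gronwall's inequality $|\phi|\le C_K|\phi'(s)|$ on $[s,R]$, and by \eqref{tail}
the same holds on $[s,\infty)$. On $[s,\infty)$ we also have
\[
\Phi(r)\le C_K\Phi(s)e^{-\frac34(r-R)^+},\qquad
\alpha+V-a\le\frac{C_K}R\big(1+(r-R)^+\big).
\]
Now \eqref{green} with $J=(s,\infty)$ gives
\[
s^m|\phi'(s)|\Phi(s)\le\frac{C_K}R\,s^m|\phi'(s)|\Phi(s),
\]
which is false for large $R$.
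\end{proof}

By \eqref{normP} there is $C_1$ such that $\|P\|\le C_1/R$ whenever $R\ge1$ and
$\nu\ge R^2$. Let $C_*=C_0+C_1$.

\begin{lem}\label{lem M}
Let $K\ge1$. If $R$ is large enough, depending on $K$, and $|\alpha|\le K/R$,
then $M_\ell$ has a real, algebraically simple eigenvalue $\lambda$ with
$|\lambda-\alpha|\le C_*/R$. The rest of its spectrum lies in
$\{\Re\lambda<0\}$.
\end{lem}

\begin{proof}[\bf Proof]
Apply Lemma~\ref{lem gap} with $K'=K+C_0+3C_1$ in place of $K$. Then
$a_1\ge-(K+C_0)/R$, and the rest of the spectrum of $A$ lies below $-K'/R$. The
gap is at least $3C_1/R>2\|P\|$, and $K'/R>\|P\|$. The two perturbation facts
above give the result.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
a) The function $-Q'>0$ lies in the kernel of $\Delta_1-1+2Q$, so this operator
is nonpositive. The operator $\Delta_2-1+2Q$ is strictly smaller and has
essential spectrum $(-\infty,-1]$. So it is at most $-\delta$ for some
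$\delta>0$, and the same holds for all $\ell\ge2$. By \eqref{smallS},
$w\to Q$ and $ru^2\to0$ uniformly as $S\to0$, while $rw$ stays bounded. Hence
for small $S$ and all $\ell\ge2$ we have $A\le-\delta/2$ and
$\|P\|\le\delta/4$.

b) Let $R$ be large. For $\nu=\frac54R^2+(C_*+1)R$, Lemma~\ref{lem gap} gives
$A\le-(C_1+1)/R$. The same holds for larger $\nu$, since $A$ decreases with
$\nu$. As $\|P\|\le C_1/R$, all modes $\ell\ge\frac{\sqrt5}2R+C_*+1$ are stable.
If $R$ is bounded, then $r^2w$ is bounded by \eqref{decay}. For $\ell$ above a
fixed constant we then have $A\le-1$ and $\|P\|\le1/2$.

c) If $S$ is large, so is $R$, by \eqref{Sup}. For $\ell$ close to
$\frac{\sqrt5}2R$, consecutive values of $\nu$ differ by $2\ell+N-1\le3R$. So
there is an integer $\ell$ with $C_*+1\le R\alpha\le C_*+4$. It satisfies
$|\ell-\frac{\sqrt5}2R|\le C$, and Lemma~\ref{lem M} gives an eigenvalue
$\lambda\ge1/R$.

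d) Fix $\ell$ large, and define $R_*>0$ by $\frac54R_*^2-\nu=(C_*+1)R_*$. Then
$|\ell-\frac{\sqrt5}2R_*|\le C$. Let $\Lambda$ be the supremum of $\Re\lambda$
over the spectrum of $M_\ell$. Give $\C$ the topology of $\Sigma$, and consider
the disjoint subsets
\[
O_-=\{R<R_*\}\cap\{\Lambda<0\},\qquad O_+=\{R>R_*\}\cup\{\Lambda>0\}.
\]
Both are open. Indeed, $R$ is upper semicontinuous, and it is continuous where
it is large, because $w'(R)<0$ there. The set $\{\Lambda<0\}$ is open by upper
semicontinuity of the spectrum, and $\{\Lambda>0\}$ is open because isolated
eigenvalues persist. The set $O_-$ contains the solutions with small $S$, and
$O_+$ contains those with large $S$.

Since $\C$ is connected, some solution in $\C$ belongs to neither set. It has
$R\le R_*$ and $\Lambda\le0$. If $R=R_*$, Lemma~\ref{lem M} would give
$\Lambda>0$. Hence $R<R_*$ and $\Lambda=0$. By b), $\ell<\frac{\sqrt5}2R+C$. So
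$R$ is large, $|\ell-\frac{\sqrt5}2R|\le C$, and $|\alpha|\le C/R$. By
Lemma~\ref{lem M}, the spectrum in $\{\Re\lambda\ge0\}$ consists of one real
simple eigenvalue, and this eigenvalue is $0$.
\end{proof}

\section{The Gray--Scott system}\label{sec GS}

We finish with the proof of Theorem~\ref{thm3}. Fix $\sigma>0$. For $t\ge0$ and
$W\in X$, replace \eqref{eqq} by
\[
-\Delta q+(\sigma^2+tW^2)q=\sigma^2 .
\]
By the maximum principle this equation has a unique bounded solution. It
satisfies $0<q\le1$, tends to $1$ at infinity, and depends continuously on
$(t,W)$ in the uniform norm. Define $T$ and $\Sigma$ as before. Then $T$ is
continuous and compact, $\|T(t,W)\|\le C\|W\|^2$, and $T(0,\cdot)$ is unchanged.
So Lemma~\ref{lem cont} remains valid.

For $(t,W)\in\Sigma$ with $t>0$, formulas \eqref{scale} give a solution of
\eqref{GS} with $\mu=t^{-1/2}$, $v\le\mu$ and $w\to0$. Integrating
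$\mu-v=(\sigma^2-\Delta)^{-1}(vu^2)$ and the equation for $u$, we get
\begin{equation}\label{mass}
\int_0^\infty\sigma^2(\mu-v)r^m\,dr=\int_0^\infty vu^2r^m\,dr
=\int_0^\infty ur^m\,dr=S .
\end{equation}
It follows that $|v'|\le Sr^{-m}$. The function $v$ need not be monotone, and
this bound takes the place of Lemma~\ref{lem flux}.

\begin{lem}\label{lem GS}
Let $\sigma\le\sigma_0$ and $S\le S_0$. There is $C$, depending only on $N$,
$\sigma_0$ and $S_0$, such that the solutions above satisfy
\[
u(1)+w(1)\le C,\qquad u(r)\le Cu(1)e^{-r/2},\qquad
\mu\le v(1)+S+\frac S{\sigma^2},
\]
and $v\le C(1+v(1))$ on $[0,1]$.
\end{lem}

\begin{proof}[\bf Proof]
On $[1,\infty)$ we have $|y|\le2$, so \eqref{mass} gives $u(r)\le Cr^{-m}$ there.
Let $r\ge1$. If $v(r)\le2S_0$, then $w(r)\le C$. Otherwise $v\ge v(r)/2$ on
$[r,r+1]$, and Lemma~\ref{lem basic}~b) again gives $w(r)\le C$.

Suppose $R$ is large. Then $v(R)=1/(2u(R))\ge cR^m$. Since $|v'|\le Sr^{-m}$, we
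have $v\ge v(R)/2$ and $|g|\le CR^{-2m}\le CR^{-2}$ on $[R/2,2R]$. This
contradicts the bound $\gamma\ge c/R$ of Lemma~\ref{lem ring}. So $R\le C$.

By \eqref{mass}, $\sigma^2(\mu-v)\le S$ at some point of $[1,2]$. Since
$|v'|\le S$ there, the bound for $\mu$ follows. From $\Delta v\ge-\sigma^2\mu$ we
get $v\le v(1)+\sigma^2\mu\le C(1+v(1))$ on $[0,1]$. By
Lemma~\ref{lem basic}~a),
\[
rw(r)\le Cu(1)\big(1+v(1)\big)\le C\qquad\text{on }(0,1].
\]
Hence $|y|\le C$ by Lemma~\ref{lem basic}~c). Together with $R\le C$ and
Lemma~\ref{lem basic}~d), this gives $u\le Cu(1)e^{-r/2}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm3}]
Fix $\sigma$ and consider the points of $\Sigma$ with $0<S\le S_0$. We have
$1\le\max w\le\mu\max u\le C\mu$, so $t=\mu^{-2}$ is bounded. Also
$\mu u(1)\le w(1)+(S+S/\sigma^2)u(1)$ is bounded, so $W=\mu u$ is bounded in $X$.
As the component $\Gamma$ is unbounded, $S$ is unbounded on it. By connectedness
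$S$ takes every positive value.

Now fix $S$ and let $\sigma\to0$. By Lemma~\ref{lem GS} we have $S\le Cu(1)$, so
$v(1)=w(1)/u(1)$ is bounded. Hence $\sigma^2\mu$ is bounded, and $u,v$ are
locally bounded. Along a subsequence $(u,v)$ converges in $C^2_{loc}$, and
$\sigma^2(\mu-v)$ converges locally uniformly to a nonnegative constant. By
\eqref{mass} this constant is $0$.

The limit therefore solves the two equations in \eqref{core}, with $u,v\ge0$.
The uniform decay gives $u\to0$ and $\int ur^m=S$, so $u>0$. Then $v\not\equiv0$
by the first equation, and $v>0$ by the second. Finally,
$\lim_{r\to\infty}r^mv'=\int vu^2r^m=\int ur^m=S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CB} M. Cadiot and D. Blanco, \emph{The 2D Gray--Scott system of
equations: constructive proofs of existence of localized stationary patterns},
Nonlinearity 38 (2025).

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai,
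\emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math.
Anal. 39 (2007), 1070--1111.

\bibitem{CW} W. Chen and M. J. Ward, \emph{The stability and dynamics of
localized spot patterns in the two-dimensional Gray--Scott model}, SIAM J. Appl.
Dyn. Syst. 10 (2011), 582--666.

\bibitem{CD} J. Coville and J. D\'avila, \emph{Existence of radial stationary
solutions for a system in combustion theory}, Discrete Contin. Dyn. Syst. Ser. B
16 (2011), 739--766.

\bibitem{DKP} A. Doelman, T. J. Kaper and L. A. Peletier, \emph{Homoclinic
bifurcations at the onset of pulse self-replication}, J. Differential Equations
231 (2006), 359--423.

\bibitem{GWW} D. Gomez, M. J. Ward and J. Wei, \emph{An asymptotic analysis of
localized 3-D spot patterns for the Gierer--Meinhardt model: existence, linear
stability and slow dynamics}, arXiv:2008.04535.

\bibitem{HPT} J. K. Hale, L. A. Peletier and W. C. Troy, \emph{Exact homoclinic
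and heteroclinic solutions of the Gray--Scott model for autocatalysis}, SIAM J.
Appl. Math. 61 (2000), 102--130.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed.,
Springer, 1976.

\bibitem{KWW} T. Kolokolnikov, M. J. Ward and J. Wei, \emph{Spot
self-replication and dynamics for the Schnakenburg model in a two-dimensional
domain}, J. Nonlinear Sci. 19 (2009), 1--56.

\bibitem{KW} T. Kolokolnikov and J. Wei, \emph{On ring-like solutions for the
Gray--Scott model: existence, instability and self-replicating rings}, European
J. Appl. Math. 16 (2005), 201--237.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of
$\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LMPS} K. J. Lee, W. D. McCormick, J. E. Pearson and H. L. Swinney,
\emph{Experimental observation of self-replicating spots in a
reaction-diffusion system}, Nature 369 (1994), 215--218.

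\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for
nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{MK} D. S. Morgan and T. J. Kaper, \emph{Axisymmetric ring solutions of
the 2D Gray--Scott model and their destabilization into spots}, Phys. D 192
(2004), 33--62.

\bibitem{MO} C. B. Muratov and V. V. Osipov, \emph{Static spike autosolitons in
the Gray--Scott model}, J. Phys. A 33 (2000), 8893--8916.

\bibitem{Pe} J. E. Pearson, \emph{Complex patterns in a simple system}, Science
261 (1993), 189--192.

\bibitem{Ra} P. H. Rabinowitz, \emph{Some global results for nonlinear
eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{TXKW} J. C. Tzou, S. Xie, T. Kolokolnikov and M. J. Ward, \emph{The
stability and slow dynamics of localized spot patterns for the 3-D Schnakenberg
reaction-diffusion model}, SIAM J. Appl. Dyn. Syst. 16 (2017), 294--336.

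\bibitem{We} J. Wei, \emph{Pattern formations in two-dimensional Gray--Scott
model: existence of single-spot solutions and their stability}, Phys. D 148
(2001), 20--48.

\bibitem{WW} J. Wei and M. Winter, \emph{Existence and stability of
multiple-spot solutions for the Gray--Scott model in $\R^2$}, Phys. D 176
(2003), 147--180.

\end{thebibliography}

\end{document}
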